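\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem*{eg*}{Example}

\DeclareMathOperator{\wex}{wex}
\DeclareMathOperator{\cro}{cro}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\vol}{vol}
\newcommand{\R}{\mathbb{R}}

\title{Crossings, Variances and Volumes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Touchard and Riordan counted matchings by crossings with an
  alternating sum, and Josuat-Verg\`es and Rubey derived this formula
  and its analogue for permutations from one decomposition of Motzkin
  paths.  We show that both are sums over the vertices of a convex
  polytope.  In particular, up to an explicit independent summand, the
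  number of crossings of a random permutation of size $n$ with $k$ weak
  exceedances is distributed as the variance of a random probability
  distribution on $\{0,\dots,n+1\}$ with mean $k$.

  It follows that every single coefficient of these formulas is a
  mixed volume.  We deduce that the distribution of crossings in
  matchings is log-concave, and we obtain an asymptotic formula for the
  number of permutations with given numbers of weak exceedances and
  crossings, valid throughout the range of large deviations.
\end{abstract}

\maketitle

\section{Introduction}

The known formulas for the distribution of crossings are short, but
they involve a great deal of cancellation, and the size and the shape
of the distribution cannot be read off from them.  Our aim is to replace
them by formulas without cancellation.  We do so by recognising them as
integrals over polytopes, which makes the tools of convex geometry
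available.

We start with the set $\mathcal M_{2n}$ of matchings of
$\{1,\dots,2n\}$.  Two pairs $\{a,c\}$ and $\{b,d\}$ of a matching $M$
form a \emph{crossing} when $a<b<c<d$, and $\cro(M)$ is the number of
crossings.  The formula of Touchard~\cite{Tou} and Riordan~\cite{Rio}
reads
\begin{equation}\label{eq:TR}
  (1-q)^n\sum_{M\in\mathcal M_{2n}}q^{\cro(M)}
  =\sum_{u=0}^n(-1)^u
  \left(\binom{2n}{n-u}-\binom{2n}{n-u-1}\right)q^{\binom{u+1}2}.
\end{equation}
Throughout, $U_1,\dots,U_n$ are independent random variables, uniform
on $[0,1]$ and independent of everything else.  We write
$S_n=U_1+\dots+U_n$, and $\overset{d}{=}$ for equality in distribution.

\begin{theo}\label{th:matchings}
  Let $M$ be uniform in $\mathcal M_{2n}$, and let $p$ be uniform in
  the simplex of probability distributions on $\{0,\dots,n\}$.  Then
  \[
    \cro(M)+S_n\overset{d}{=}\sum_{w=0}^n\binom{w+1}{2}p_w
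    \overset{d}{=}\sum_{1\le a\le b\le n}\min(U_a,U_b).
  \]
\end{theo}

For a permutation $\sigma\in\mathfrak S_n$ we use the definition of
Corteel~\cite{Cor}: $\cro(\sigma)$ counts the pairs $(a,b)$ with
$a<b\le\sigma(a)<\sigma(b)$ or $\sigma(a)<\sigma(b)<a<b$.  Let
$\wex(\sigma)$ be the number of $a$ with $\sigma(a)\ge a$, and put
\[
  e_{n,k}(j)=\#\{\sigma\in\mathfrak S_n:\wex(\sigma)=k,\ \cro(\sigma)=j\}.
\]
These are the coefficients of the $q$-Eulerian numbers that
Williams~\cite{Wil} found when counting cells of the totally nonnegative
Grassmannian.  For $0<\mu<n+1$, let $\mathcal D_{n,\mu}$ be the
$n$-dimensional polytope of probability distributions on
$\{0,\dots,n+1\}$ with mean $\mu$.  The variance
$\Var(p)=\sum_w(w-\mu)^2p_w$ is an affine function on this polytope.

\begin{theo}\label{th:permutations}
  Let $1\le k\le n$, let $\sigma$ be uniform among the permutations in
  $\mathfrak S_n$ with $k$ weak exceedances, and let $p$ be uniform in
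  $\mathcal D_{n,k}$.  Then
  \[
    \cro(\sigma)+S_n\overset{d}{=}\Var(p).
  \]
\end{theo}

This refines the classical interpretation of the Eulerian numbers as
volumes, see Stanley~\cite{Sta}.  We will in fact treat every real
mean $\mu$, in Theorem~\ref{th:general}.

The summand $S_n$ can be removed at the price of passing from volumes
to mixed volumes.  We denote the latter by $V$, with the normalisation
fixed in Sections~\ref{sec:background} and~\ref{sec:polytopes}.

\begin{theo}\label{th:mixed}
  Let $n\ge2$.  For $0\le j\le\binom n2$, the number of matchings in
  $\mathcal M_{2n}$ with $j$ crossings is
  \[
    2^{-n}(2n)!\;V(P_{j+1},\dots,P_{j+n-1}),
  \]
  where $P_t$ is the slice $\sum_w\binom{w+1}2p_w=t$ of the simplex.
  For $0\le j\le(k-1)(n-k)$,
  \[
    e_{n,k}(j)=n!\,(n+1)!\;V(P_{j+1},\dots,P_{j+n-1}),
  \]
  where $P_t$ is the slice $\Var(p)=t$ of $\mathcal D_{n,k}$.  Both
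  sequences are log-concave in $j$.
\end{theo}

Mixed volumes of slices of the cube were studied by Ehrenborg, Readdy
and Steingr\'{\i}msson~\cite{ERS} and by Postnikov~\cite{Pos}.  The idea
of proving log-concavity by shifting a window of consecutive slices is
due to Berget, Spink and Tseng~\cite{BST}, who used it for $h$-vectors
of matroids.  Consecutive mixed volumes also appear in the recent
log-concavity theorem of Gao and Yuan~\cite{GY}.  We claim no novelty
for this step, and our contribution to Theorem~\ref{th:mixed} is the
two polytopes.

Finally, we turn to asymptotics.  The number of crossings is
asymptotically normal, by Flajolet and Noy~\cite{FN} for matchings, and
by a theorem of Hofer~\cite{Hof} on vincular patterns together
with~\cite{Cor} for permutations.  These results concern typical
values.  The next theorem also covers values of exponentially small
probability.

\begin{theo}\label{th:asymptotics}
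  Among the distributions on $\{0,\dots,n+1\}$ with mean $k$ and
  variance $j+n/2$, let $\zeta$ be the one that maximises
  $\zeta_0\zeta_1\cdots\zeta_{n+1}$, and put
  $\Delta=\det\big(\sum_w\zeta_w^2w^{a+b}\big)_{0\le a,b\le2}$.  For
  fixed $\varepsilon>0$ and $n\to\infty$, we have
  \begin{equation}\label{eq:asymptotics}
    e_{n,k}(j)\sim
    \frac{n!\,(n+1)!\;e^{n+2}}{(2\pi)^{3/2}\sqrt{\Delta}}\;
    \prod_{w=0}^{n+1}\zeta_w,
  \end{equation}
  uniformly for $\varepsilon n^2\le j\le k(n-k)-\varepsilon n^2$.  In
  particular, if $k/n\to\kappa$ and $j/n^2\to\nu$ with
  $0<\nu<\kappa(1-\kappa)$, then
  \begin{equation}\label{eq:rate}
    \frac1n\log\frac{e_{n,k}(j)}{n!}\longrightarrow
    \max_f\int_0^1\log f(t)\,dt,
  \end{equation}
  where $f$ ranges over the probability densities on $[0,1]$ with mean
  $\kappa$ and variance $\nu$.  The maximum is attained at the
  reciprocal of a polynomial of degree at most two.
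\end{theo}

Section~\ref{sec:background} collects what we need about splines and
polytopes.  In Section~\ref{sec:polytopes} we match the alternating
sums with sums over vertices.  Section~\ref{sec:slices} expresses the
coefficients as mixed volumes, and Section~\ref{sec:estimates}
estimates them.  An appendix gives a further property of the
distribution for matchings, by an elementary argument.

\section{Splines, vertex sums and mixed volumes}\label{sec:background}

\subsection{Splines}
The density of $S_d$ is the cardinal B-spline
\begin{equation}\label{eq:spline}
  B_d(t)=\frac1{(d-1)!}\sum_{i=0}^d(-1)^i\binom di(t-i)_+^{d-1},
  \qquad x_+=\max(x,0).
\end{equation}
For $d\ge2$ it is continuous, unimodal, symmetric about $d/2$ and
supported on $[0,d]$, and $\sum_{j\in\mathbb Z}B_d(t-j)=1$ for all $t$.
Its Laplace transform is $((1-e^{-z})/z)^d$.  Curry and
Schoenberg~\cite{CS} showed that B-splines with arbitrary knots measure
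the slices of a simplex.

Let $P$ be a $d$-dimensional polytope, equipped with a multiple $dp$ of
Lebesgue measure, and let $\phi$ be a non-constant affine function on
$P$.  We choose coordinates $\R\times\R^{d-1}$ such that the first
coordinate is $\phi$ and $dp$ is the standard measure.  The slice
$\phi=t$ is then a polytope $P_t\subset\R^{d-1}$, and
$\int_Pe^{-z\phi}\,dp=\int e^{-zt}\vol(P_t)\,dt$.

\begin{defi}\label{def:model}
  We call $(P,\phi)$ a \emph{model} with constant $C>0$ for the
  polynomial $c(q)=\sum_jc_jq^j$ if
  \begin{itemize}
  \item $\phi$ takes integer values at the vertices and has minimum $0$,
  \item $\phi$ is not constant on any edge,
  \item for all $z>0$, with $q=e^{-z}$, we have
    $C\int_Pe^{-z\phi}\,dp=z^{-d}(1-q)^d\,c(q)$.
  \end{itemize}
\end{defi}

For $d\ge2$, inverting the Laplace transform gives
\begin{equation}\label{eq:slices}
  C\vol(P_t)=\sum_jc_jB_d(t-j),\qquad 0<t<\max\phi,
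\end{equation}
because both sides are continuous on this interval.  If the $c_j$ are
nonnegative and $J$ takes the value $j$ with probability $c_j/c(1)$,
the last condition of the definition shows that
$J+S_d\overset{d}{=}\phi(p)$ for $p$ uniform in $P$.

\subsection{Vertex sums}
Suppose that $P$ is simple and that $\phi$ is not constant on any edge.
At each vertex $\omega$, take affine coordinates $x_1,\dots,x_d$ that
vanish at $\omega$ and in which $P$ is locally the orthant $x\ge0$.
Write $dp=J_\omega\,dx$ and
$\phi=\phi(\omega)+\sum_i\gamma_{\omega,i}x_i$.  The formula of
Brion~\cite{Bri} and Lawrence~\cite{Law} states that
\begin{equation}\label{eq:vertex}
  \int_Pe^{-z\phi}\,dp=\frac1{z^d}\sum_\omega
  \frac{J_\omega\,e^{-z\phi(\omega)}}{\gamma_{\omega,1}\cdots\gamma_{\omega,d}}.
\end{equation}

\subsection{Mixed volumes}
We refer to Schneider~\cite[Chapters~5 and~7]{Sch} for the following
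facts.  The mixed volume $V(K_1,\dots,K_m)$ of polytopes in $\R^m$ is
symmetric, satisfies $V(K,\dots,K)=\vol(K)$, is monotone under
inclusion, and is positive when all $K_i$ have dimension $m$.  It is
linear in each support function $H_K(u)=\max_{x\in K}\langle x,u\rangle$,
so it extends to linear combinations $H$ of support functions.  For
$m\ge2$,
\begin{equation}\label{eq:faces}
  V(H,K_2,\dots,K_m)=\frac1m\sum_uH(u)\,V(K_2^u,\dots,K_m^u).
\end{equation}
Here $u$ runs over unit vectors, $K^u$ is the face of $K$ on which
$\langle\cdot,u\rangle$ is maximal, and the mixed volume on the right is
taken in dimension $m-1$.  It vanishes if one of the faces is a point.
Lastly, the Alexandrov-Fenchel inequality states that
\begin{equation}\label{eq:AF}
  V(K,L,K_3,\dots,K_m)^2\ge V(K,K,K_3,\dots,K_m)\,V(L,L,K_3,\dots,K_m).
\end{equation}

\section{The polytopes}\label{sec:polytopes}

\subsection{Matchings}
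Let $P$ be the simplex of distributions on $\{0,\dots,n\}$, with the
measure $dp=dp_1\cdots dp_n$, and let $\phi(p)=\sum_w\binom{w+1}2p_w$.

\begin{prop}\label{prop:simplex}
  The pair $(P,\phi)$ is a model for
  $\sum_{M\in\mathcal M_{2n}}q^{\cro(M)}$, with constant $2^{-n}(2n)!$.
\end{prop}

\begin{proof}
  The values of $\phi$ at the vertices are the distinct integers
  $\binom{u+1}2$, $0\le u\le n$.  At the vertex $p_u=1$ we use the
  coordinates $p_w$ with $w\ne u$.  The Jacobian is $1$, and the product
  of the slopes of $\phi$ is
  \[
    \prod_{w\ne u}\frac{(w-u)(w+u+1)}2
    =\frac{(-1)^u\,(n-u)!\,(n+u+1)!}{2^n\,(2u+1)}.
  \]
  On the other hand,
  \[
    \binom{2n}{n-u}-\binom{2n}{n-u-1}=\frac{(2n)!\,(2u+1)}{(n-u)!\,(n+u+1)!}.
  \]
  Hence the sums in \eqref{eq:vertex} and \eqref{eq:TR} agree term by
  term, up to the factor $2^{-n}(2n)!$.
\end{proof}

This proves the first equality in Theorem~\ref{th:matchings}.  For the
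second, let $p_w$ be the length of the set of $t\in[0,1]$ that are
exceeded by exactly $w$ of the $U_a$.  These spacings are uniform in
the simplex, and such a $t$ is exceeded by exactly $\binom{w+1}2$ of the
numbers $\min(U_a,U_b)$ with $a\le b$.  It remains to integrate over $t$.

\subsection{Motzkin paths}
For $0\le\theta<1$ and $0<q<1$, let $W_n(y,\theta;q)$ be the total
weight of the Motzkin paths of length $n$, where a step starting at
height $h$ has weight
\begin{itemize}
\item $1-q^{h+1}$ if it is an up step,
\item $(1-q^{h+\theta})+y(1-q^{h+1-\theta})$ if it is a level step,
\item $y(1-q^h)$ if it is a down step.
\end{itemize}
By Corteel~\cite{Cor}, see also~\cite[Theorem~2.5]{JR}, the case
$\theta=0$ counts permutations:
\begin{equation}\label{eq:Corteel}
  W_n(y,0;q)=(1-q)^n\sum_{\sigma\in\mathfrak S_n}y^{\wex(\sigma)}q^{\cro(\sigma)}.
\end{equation}
In this case the next lemma is the formula of
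Josuat-Verg\`es~\cite{JV} and of Corteel, Josuat-Verg\`es, Prellberg and
Rubey~\cite{CJPR}.  The proof given in~\cite{JR} works for every
$\theta$.

\begin{lem}\label{lem:paths}
  For $0\le k\le n$, the coefficient of $y^k$ in $W_n(y,\theta;q)$ is
  \[
    \sum_{i=0}^k\sum_{l=0}^{n-k}(-1)^{i+l}\,\frac{i+l+1}{n+1}
    \binom{n+1}{k-i}\binom{n+1}{k+l+1}\,q^{il+i(1-\theta)+l\theta}.
  \]
\end{lem}

\begin{proof}
  We use Lemmas~3.2 and~4.2 and Propositions~5.1 and~5.2 of~\cite{JR}.
  Together they state that the Motzkin paths of length $n$ with weights
  $1-q^{h+1}$, $1+y+(a+b)q^h$ and $y-abq^{h-1}$ on up, level and down
  steps have total weight
  \[
    \sum_{m=0}^n\sum_{g=0}^{n-m}y^g
    \left(\binom ng\binom n{g+m}-\binom n{g-1}\binom n{g+m+1}\right)[t^m]K(t),
  \]
  where, with $(x;q)_i=(1-x)(1-xq)\cdots(1-xq^{i-1})$,
  \[
    K(t)=\frac1{1-at}\sum_{i\ge0}\frac{(yqt/b;q)_i}{(aqt;q)_i}(bt)^i.
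  \]
  Our weights correspond to $a=-q^\theta$ and $b=-yq^{1-\theta}$.  Then
  $yq/b=a$, so that
  \[
    K(t)=\sum_{i\ge0}\frac{(bt)^i}{1-aq^it}
    =\sum_{i,l\ge0}(-t)^{i+l}\,y^i\,q^{il+i(1-\theta)+l\theta}.
  \]
  We conclude by taking $m=i+l$ and $g=k-i$ in the identity
  \[
    \binom ng\binom n{g+m}-\binom n{g-1}\binom n{g+m+1}
    =\frac{m+1}{n+1}\binom{n+1}g\binom{n+1}{g+m+1}.\qedhere
  \]
\end{proof}

We equip $\mathcal D_{n,\mu}$ with the measure $dp$ that Lebesgue
measure on $\R^{n+2}$ induces on the fibres of the map
$p\mapsto(\sum p_w,\sum wp_w)$.  For $u<v$, this map has Jacobian $v-u$
with respect to $(p_u,p_v)$.  Therefore
\begin{equation}\label{eq:measure}
  dp=\frac1{v-u}\prod_{w\ne u,v}dp_w.
\end{equation}

\begin{theo}\label{th:general}
  Let $0<\mu<n+1$, and write $\mu=k+\theta$ with $k$ an integer and
  $0\le\theta<1$.  For $z>0$ and $q=e^{-z}$,
  \[
    n!\,(n+1)!\int_{\mathcal D_{n,\mu}}q^{\Var(p)-\theta(1-\theta)}\,dp
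    =z^{-n}\,[y^k]\,W_n(y,\theta;q).
  \]
\end{theo}

\begin{proof}
  Suppose first that $\theta>0$.  A vertex of $\mathcal D_{n,\mu}$ has
  at most two nonzero coordinates, and it has exactly two because $\mu$
  is not an integer.  So the polytope is simple, and it has one vertex
  for each support $\{u,v\}$ with
  \[
    u=k-i,\qquad v=k+l+1,\qquad 0\le i\le k,\quad 0\le l\le n-k.
  \]
  At this vertex we use the coordinates $p_w$ with $w\ne u,v$.  Every
  distribution with mean $\mu$ satisfies
  \[
    \Var(p)=(\mu-u)(v-\mu)+\sum_{w\ne u,v}(w-u)(w-v)\,p_w.
  \]
  The constant term is
  \begin{equation}\label{eq:heights}
    (i+\theta)(l+1-\theta)=il+i(1-\theta)+l\theta+\theta(1-\theta).
  \end{equation}
  Since $\prod_{w\ne u}(w-u)=(-1)^uu!\,(n+1-u)!$, and likewise for $v$,
  the product of the slopes is
  \[
    (-1)^{i+l}\,\frac{u!\,(n+1-u)!\;v!\,(n+1-v)!}{(v-u)^2}.
  \]
  By \eqref{eq:measure} the Jacobian is $1/(v-u)$.  After multiplication
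  by $n!\,(n+1)!$, the coefficient of this vertex in \eqref{eq:vertex}
  is thus
  \[
    (-1)^{i+l}\,\frac{v-u}{n+1}\binom{n+1}u\binom{n+1}v,
  \]
  which is the coefficient in Lemma~\ref{lem:paths}.

  The integral of a continuous function over parallel slices of a
  simplex is continuous in the interior of the range.  So the case
  $\theta=0$ follows by taking the limit.
\end{proof}

\subsection{Permutations and coloured histoires}
Fix integers $r>s\ge0$, and let $[m]_q=1+q+\dots+q^{m-1}$.  Let
$L^{r,s}_{n,k}(q)$ be the coefficient of $y^k$ in the total weight of
the Motzkin paths of length $n$ whose up, level and down steps from
height $h$ have weights
\[
  [rh+r]_q,\qquad [rh+s]_q+y\,[rh+r-s]_q,\qquad y\,[rh]_q.
\]
These are $r$-coloured versions of the ``histoires de Laguerre''.  By
\eqref{eq:Corteel} we have $L^{1,0}_{n,k}(q)=\sum_je_{n,k}(j)q^j$.

\begin{prop}\label{prop:variance}
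  Let $0\le k\le n$, $\theta=s/r$ and $\mu=k+\theta>0$.  Then
  $\mathcal D_{n,\mu}$ with $\phi=r(\Var-\theta(1-\theta))$ is a model
  for $L^{r,s}_{n,k}(q)$, with constant $r^nn!\,(n+1)!$.
\end{prop}

\begin{proof}
  By \eqref{eq:heights}, the values of $\phi$ at the vertices are the
  integers $ril+(r-s)i+sl$, and the least of them is $0$.  When $s=0$,
  the pairs with $i=0$ all describe the point mass at $k$.

  The points in the interior of an edge have a support of size three.
  A distribution on three given points is determined by its mean and
  variance, so $\phi$ is not constant on the edge.

  The last condition of Definition~\ref{def:model} is
  Theorem~\ref{th:general} with $rz$ in place of $z$, because
  $[y^k]W_n(y,\theta;q^r)=(1-q)^nL^{r,s}_{n,k}(q)$.
\end{proof}

The case $(r,s)=(1,0)$ proves Theorem~\ref{th:permutations}.

\begin{eg*}
  The polytope $\mathcal D_{3,2}$ is a pyramid over a quadrilateral.
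  The variance is $0$ at the apex and $1,2,2,4$ at the other vertices.
  These are the exponents in $(1-q)^3(3+q)=3-8q+6q^2-q^4$, and $3+q$
  counts the permutations in $\mathfrak S_3$ with two weak exceedances.
\end{eg*}

\section{Consecutive slices}\label{sec:slices}

\subsection{The general setting}
In this subsection $(P,\phi)$ is a model of dimension $d\ge2$ for
$\sum_jc_jq^j$, with constant $C$, and $m=\max\phi$.  Comparing the
supports of the two measures in Definition~\ref{def:model}, we see that
$c_j=0$ unless $0\le j\le m-d$.

The two lemmas below adapt the method of~\cite{BST} to an arbitrary
polytope, compare also~\cite{GY}.  The first combines the description of
spline coefficients by polar forms~\cite{Ram} with a relation that goes
back to Klyachko~\cite{Kly} in the case of the cube.

\begin{lem}\label{lem:mixed}
  For $0\le j\le m-d$ we have $c_j=C\,V(P_{j+1},\dots,P_{j+d-1})>0$.
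\end{lem}

\begin{proof}
  Let $H_t$ be the support function of $P_t$.  For a fixed unit vector
  $u$, the graph of $t\mapsto H_t(u)$ is the upper boundary of the image
  of $P$ under $(t,x)\mapsto(t,\langle x,u\rangle)$.  This image is a
  polygon whose vertices have integer abscissas.  Hence, for
  $t\in[j,j+1]$, the function $H_t$ coincides with
  \[
    G_t=H_j+(t-j)(H_{j+1}-H_j).
  \]
  Write $(1-q)^d\sum_ic_iq^i=\sum_ia_iq^i$.  By \eqref{eq:spline} and
  \eqref{eq:slices}, we have for $j<t<j+1$
  \[
    C\,V(G_t,\dots,G_t)=\frac1{(d-1)!}\sum_{i\le j}a_i(t-i)^{d-1}.
  \]
  A symmetric function of $t_1,\dots,t_{d-1}$ that is affine in each
  variable is determined by its restriction to the diagonal.  Therefore
  \[
    C\,V(G_{t_1},\dots,G_{t_{d-1}})
    =\frac1{(d-1)!}\sum_{i\le j}a_i(t_1-i)\cdots(t_{d-1}-i)
  \]
  for all real $t_1,\dots,t_{d-1}$.  In particular,
  \begin{equation}\label{eq:polar}
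    C\,V(G_{j+1},\dots,G_{j+d-1})=\sum_{i\le j}a_i\binom{j-i+d-1}{d-1}=c_j.
  \end{equation}

  We have to replace $G$ by $H$ in this equation.  There is nothing to do
  for $d=2$, so let $d\ge3$.  For an integer $0<i<m$ put
  $D_i=H_{i-1}-2H_i+H_{i+1}$.  We claim that
  \begin{equation}\label{eq:Klyachko}
    V(D_i,H_i,\dots)=0,
  \end{equation}
  whatever the remaining arguments are.  Indeed, if $D_i(u)\ne0$, then
  $(i,H_i(u))$ is a vertex of the polygon above.  Its preimage is a face
  of $P$ on which $\phi$ is constant, and thus a single vertex.  This
  preimage is the face $P_i^u$, so every term in \eqref{eq:faces}
  vanishes.

  For integers $j<t\le m$ we have $H_t-G_t=\sum_{j<i<t}(t-i)D_i$.  Start
  with $V(H_{j+1},\dots,H_{j+d-1})$, and replace $H_t$ by $G_t$ for
  $t=j+d-1,\dots,j+1$, in this order.  When $H_t$ is replaced, all $H_i$
  with $j<i<t$ are still among the arguments.  By \eqref{eq:Klyachko} the
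  value does not change, and \eqref{eq:polar} gives the formula.  The
  mixed volume is positive because $P_t$ has dimension $d-1$ for
  $0<t<m$.
\end{proof}

\begin{lem}\label{lem:logconcave}
  We have $c_j^2\ge c_{j-1}c_{j+1}$ for all $j$.
\end{lem}

\begin{proof}
  We may assume $0<j<m-d$.  For $d=2$ the sequence is concave in this
  range, since it measures parallel chords of a polygon.  For $d\ge3$ put
  $K=P_{j+1}$, $L=P_{j+d-1}$ and
  \[
    (X,Y)=V(X,Y,P_{j+2},\dots,P_{j+d-2})\cdot C.
  \]
  By Lemma~\ref{lem:mixed}, $c_{j-1}=(P_j,K)$, $c_j=(K,L)$ and
  $c_{j+1}=(L,P_{j+d})$.  Since $P$ is convex,
  \[
    (d-1)K\supseteq(d-2)P_j+L,\qquad (d-1)L\supseteq(d-2)P_{j+d}+K.
  \]
  By monotonicity,
  \[
    (d-1)(K,K)\ge(d-2)c_{j-1}+c_j,\qquad (d-1)(L,L)\ge(d-2)c_{j+1}+c_j.
  \]
  Now \eqref{eq:AF} and the Cauchy-Schwarz inequality give
  \begin{align*}
    (d-1)^2c_j^2&\ge\big((d-2)c_{j-1}+c_j\big)\big((d-2)c_{j+1}+c_j\big)\\
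    &\ge\big((d-2)\sqrt{c_{j-1}c_{j+1}}+c_j\big)^2,
  \end{align*}
  and we take square roots.
\end{proof}

\subsection{Specialising to matchings and permutations}
In Proposition~\ref{prop:simplex} we have $m=\binom{n+1}2$, so that
$m-n=\binom n2$.  In Proposition~\ref{prop:variance} with $(r,s)=(1,0)$
we have $m=k(n+1-k)$, so that $m-n=(k-1)(n-k)$.  The two lemmas now give
Theorem~\ref{th:mixed}.  They also show that $L^{r,s}_{n,k}(q)$ has
log-concave coefficients without internal zeros, for all $r>s\ge0$ and
$n\ge2$.

\section{Estimating $e_{n,k}(j)$}\label{sec:estimates}

In this section we prove Theorem~\ref{th:asymptotics}.  Let $P_v$ be the
slice $\Var(p)=v$ of $\mathcal D_{n,k}$.  By \eqref{eq:slices},
\begin{equation}\label{eq:smooth}
  g(v):=n!\,(n+1)!\,\vol(P_v)=\sum_ie_{n,k}(i)\,B_n(v-i).
\end{equation}
We first estimate the volume, by the maximum entropy method of Barvinok
and Hartigan~\cite{BH}, and then undo the averaging on the right.  In
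the first two subsections we assume
\begin{equation}\label{eq:range}
  \varepsilon n^2\le v\le k(n+1-k)-\varepsilon n^2.
\end{equation}
The letters $c$ and $C$ now denote positive constants that depend only
on $\varepsilon$, and $n$ is sufficiently large.

\subsection{The centre of a slice}

\begin{lem}\label{lem:centre}
  The product $\prod_wp_w$ has a unique maximiser $\zeta$ on $P_v$.
  There is a polynomial $Q$ of degree at most two, with coefficients
  bounded by $C$, such that
  \[
    \frac1{n\zeta_w}=Q(w/n)\quad\text{and}\quad c\le Q(w/n)\le C
    \qquad(0\le w\le n+1).
  \]
  Moreover, $\sum_wp_w/\zeta_w=n+2$ for all $p\in P_v$.
\end{lem}

\begin{proof}
  We first find a point $p^*\in P_v$ whose coordinates are all at least
  $\eta/(n+2)$, where $\eta>0$ depends only on $\varepsilon$.  We seek it
  as $\eta$ times the uniform distribution plus $1-\eta$ times another
  distribution.  The latter must have a mean $\mu'=k+O(\eta n)$ and a
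  variance $v'=v+O(\eta n^2)$.  For small $\eta$, condition
  \eqref{eq:range} gives $\frac14\le v'\le\mu'(n+1-\mu')$.  Such a
  distribution exists, because the variance on $\mathcal D_{n,\mu'}$
  ranges from at most $\frac14$ to $\mu'(n+1-\mu')$.

  It follows that a maximiser has positive coordinates.  It is unique by
  strict concavity of the logarithm.  By Lagrange multipliers,
  $1/\zeta_w$ is a polynomial in $w$ of degree at most two, which defines
  $Q$.  Hence $\sum_wp_w/\zeta_w$ is constant on $P_v$, and its value at
  $p=\zeta$ is $n+2$.

  Taking $p=p^*$ we find $\frac1n\sum_w|Q(w/n)|\le C$.  On polynomials of
  degree at most two, these norms converge to the norm of $L^1[0,1]$.  So
  the coefficients of $Q$ are bounded, and $|Q|,|Q'|\le C$ on $[0,2]$.
  Finally, let $\delta=\min_wQ(w/n)$.  Summing over the points on one
  side of the minimum, we obtain
  \[
    1=\frac1n\sum_w\frac1{Q(w/n)}
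    \ge\frac1n\sum_{0\le i\le n/2}\frac1{\delta+Ci/n}
    \ge\frac1C\log\Big(1+\frac C{2\delta}\Big).
  \]
  Thus $\delta\ge c$.
\end{proof}

\subsection{The volume of a slice}

\begin{prop}\label{prop:volume}
  Put $\Delta=\det\big(\sum_w\zeta_w^2w^{a+b}\big)_{0\le a,b\le2}$.
  Uniformly under \eqref{eq:range},
  \[
    \vol(P_v)\sim\frac{e^{n+2}}{(2\pi)^{3/2}\sqrt\Delta}\prod_w\zeta_w.
  \]
\end{prop}

\begin{proof}
  Let $E_0,\dots,E_{n+1}$ be independent exponential variables with
  mean $1$.  The vector $(\zeta_wE_w)_w$ has density
  $\prod_w\zeta_w^{-1}e^{-p_w/\zeta_w}$.  By Lemma~\ref{lem:centre} this
  density is constant on $P_v$, with value $e^{-n-2}\prod_w\zeta_w^{-1}$.
  Consider
  \[
    X=\sum_w\zeta_wE_w\,(1,w,w^2)\in\R^3.
  \]
  Its mean is $(1,k,k^2+v)$, and its covariance matrix has determinant
  $\Delta$.  Its density is obtained by integrating over fibres, and is
  continuous in the interior of the support.  At the mean it equals
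  $e^{-n-2}\vol(P_v)\prod_w\zeta_w^{-1}$.

  We must therefore show that the density at the mean, multiplied by the
  square root of the determinant of the covariance, tends to
  $(2\pi)^{-3/2}$.  This product is invariant under affine
  transformations, so we may replace $X$ by
  \[
    Y=\sqrt n\sum_w\zeta_w(E_w-1)\,\tau_w,\qquad \tau_w=(1,w/n,w^2/n^2).
  \]
  For $\xi\in\R^3$ put $x_w=\sqrt n\,\zeta_w\langle\xi,\tau_w\rangle$.
  Lemma~\ref{lem:centre} gives
  \[
    x_w^2\le C|\xi|^2/n,\qquad c|\xi|^2\le\sum_wx_w^2\le C|\xi|^2.
  \]
  The characteristic function of $Y$ is
  $\chi(\xi)=\prod_we^{-\mathrm ix_w}/(1-\mathrm ix_w)$.  For fixed $\xi$
  we thus have $\chi(\xi)-\exp(-\frac12\sum_wx_w^2)\to0$, uniformly in
  $k$ and $v$.  Since $\log(1+x)\ge\frac x{x'}\log(1+x')$ for
  $0\le x\le x'$, we also have
  \[
    |\chi(\xi)|=\prod_w(1+x_w^2)^{-1/2}\le\big(1+C|\xi|^2/n\big)^{-cn/(2C)}.
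  \]
  The right-hand side decreases with $n$ and is integrable for large $n$.
  By Fourier inversion and dominated convergence, the density of $Y$ at
  the origin differs by $o(1)$ from that of the centred Gaussian vector
  with the same covariance.  The eigenvalues of this covariance lie in
  $[c,C]$, and the claim follows.
\end{proof}

\subsection{Permutations}

\begin{proof}[Proof of Theorem~\ref{th:asymptotics}]
  Write $e(i)=e_{n,k}(i)$.  The numbers $v_\pm=j\pm\varepsilon n^2/2$ and
  $j+n/2$ satisfy \eqref{eq:range} with $\varepsilon/2$ in place of
  $\varepsilon$.  In that range $\zeta_w\ge c/n$ and
  $|\log\Delta|=O(\log n)$.  So Proposition~\ref{prop:volume} gives
  $g(v_\pm)\ge n!\exp(-Cn)$.

  By \eqref{eq:smooth}, $g(v)$ is an average of the numbers $e(i)$ with
  $v-n<i<v$.  Hence there are integers $i_\pm$ within distance $n$ of
  $v_\pm$ such that $e(i_\pm)\ge n!\exp(-Cn)$.  The sequence $\log e(i)$
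  is concave by Theorem~\ref{th:mixed}, and it is at most $\log n!$.  For
  $|i-j|\le n$ we conclude that
  \[
    -\frac{Cn}{i_+-i}\le\log e(i+1)-\log e(i)\le\frac{Cn}{i-i_-}.
  \]
  Both bounds are $O(1/n)$.  Therefore
  \[
    \frac{g(j+n/2)}{e(j)}=\sum_{|l|\le n/2}B_n(n/2-l)\,\exp\big(O(|l|/n)\big).
  \]
  The weights $B_n(n/2-l)$ add up to $1$.  For fixed $\delta>0$, those
  with $|l|\ge\delta n+1$ add up to at most
  $\mathbb P(|S_n-n/2|\ge\delta n)$, because $B_n$ is unimodal.  This
  probability tends to $0$.  So $e(j)\sim g(j+n/2)$, and
  \eqref{eq:asymptotics} follows from Proposition~\ref{prop:volume}.

  By Stirling's formula, \eqref{eq:asymptotics} implies
  \[
    \frac1n\log\frac{e(j)}{n!}=-\frac1n\sum_w\log Q(w/n)+o(1).
  \]
  By Lemma~\ref{lem:centre}, every subsequence has a further subsequence
  along which $Q$ converges to a polynomial $Q_\infty$ that is positive
  on $[0,1]$.  Passing to the limit in the Riemann sums, we see that
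  $f_\infty=1/Q_\infty$ is a density with mean $\kappa$ and variance
  $\nu$, and that the right-hand side tends to $\int\log f_\infty$.  Any
  other density $f$ with this mean and variance satisfies
  $\int fQ_\infty=\int f_\infty Q_\infty=1$, whence
  \[
    \int_0^1\log f-\int_0^1\log f_\infty\le\int_0^1(fQ_\infty-1)=0.
  \]
  So the limit is the maximum in \eqref{eq:rate}, whatever the
  subsequence.
\end{proof}

\section{Conclusion}

Each term of the alternating sums for matchings and permutations comes
from a vertex of a polytope, and the division by $(1-q)^n$ removes the
independent summand $S_n$.  The integral over the polytope gives
Theorems~\ref{th:matchings} and~\ref{th:permutations}, its consecutive
slices give Theorem~\ref{th:mixed}, and a single slice gives
Theorem~\ref{th:asymptotics}.

The method falls short of the generality of~\cite{JR}.  In
Lemma~\ref{lem:paths} we needed the relation $ab=yq$ to make the
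$q$-binomial coefficients disappear.  In particular, we have no polytope
for ordinary crossings in set partitions.  For the same reason we obtain
nothing on general Askey-Wilson moments, or on Rains' positivity
conjecture for their determinants~\cite[Conjecture~4.4]{CW}.

\appendix

\section{Sign changes}

For matchings the polytope is a simplex, so \eqref{eq:TR} has as few
terms as possible.  As for B-splines~\cite{CS}, this controls all the
differences of the sequence.

\begin{prop}
  For $0\le d\le n$, the nonzero coefficients of
  $(1-q)^d\sum_{M\in\mathcal M_{2n}}q^{\cro(M)}$ change sign exactly $d$
  times.
\end{prop}

\begin{proof}
  Let $N_d$ be the number of sign changes.  By the lemma underlying
  Descartes' rule of signs, multiplying a nonzero real polynomial by
  $1-q$ increases this number by at least one.  Thus
  $0=N_0<N_1<\dots<N_n$.  The right-hand side of \eqref{eq:TR} has $n+1$
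  terms, so $N_n\le n$.
\end{proof}

The case $d=1$ is a second proof of unimodality.  The case $d=2$ says
that the sequence, extended by zeros on both sides, is first convex,
then concave, and then convex again.

\end{document}
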